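\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{The prime spectra and Krull dimensions of reciprocal complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The reciprocal complement $R(D)$ of an integral domain $D$ is the ring generated by the inverses of the nonzero elements of $D$. We disprove the conjecture that $\dim(R(D))\le\dim(D)$. For every field $K$ and every $m\geq 1$, we construct a principal ideal domain between $K[X_1,\ldots,X_m]$ and $K(X_1,\ldots,X_m)$ whose reciprocal complement is a valuation domain of dimension $m$. We then prove that the prime spectra of reciprocal complements are exactly the algebraic lattices with the Scott topology, and that all of them are realized by principal ideal domains. We also determine all the pairs $(\dim(D),\dim(R(D)))$.
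\end{abstract}

\section{Introduction}

Let $D$ be an integral domain with quotient field $\Q(D)$. The finite sums of fractions $\frac1d$, with $d$ a nonzero element of $D$, form a ring $R(D)$, called the \emph{reciprocal complement} of $D$. A nonzero element of $D$ is \emph{Egyptian} if it lies in $R(D)$, and $D$ is \emph{Egyptian} if $R(D)=\Q(D)$.

Egyptian domains were introduced by Guerrieri, Loper and Oman \cite{GLO}, and the ring $R(D)$ by Epstein \cite{Eps2}, who proved that it is a field or a DVR when $D$ is Euclidean. In particular
\begin{equation}\label{onevar}
R(K[X])=K[X^{-1}]_{(X^{-1})}
\end{equation}
for every field $K$. Epstein asked whether $R(D)$ has finite Krull dimension whenever $D$ does \cite[Question 2]{Eps2}. Later, Epstein, Guerrieri and Loper \cite{EGL} showed that $R(D)$ is always local and that $R(K[X_1,\ldots,X_n])$ has dimension $n$. A question from their paper became the following conjecture, stated in \cite[Conjecture 1.1]{Gue} and again in the August 2026 version of the survey \cite{EG}.

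\begin{conjecture}\label{conj}
The inequality $\dim(R(D))\le\dim(D)$ holds for every integral domain $D$.
\end{conjecture}

Guerrieri proved the inequality for finitely generated algebras over a field \cite[Theorem 3.2]{Gue} and for a class of semigroup algebras \cite[Section 4]{Gue}. He also showed that every pair of integers $n\ge m\ge0$ occurs as $(\dim(D),\dim(R(D)))$ \cite[Corollary 5.6]{Gue}. Spirito \cite{Spi1,Spi2} studied the exact value of $\dim(R(D))$ for coordinate rings of curves and surfaces.

In this article we show that Conjecture \ref{conj} is false. In fact, assuming that $D$ is a principal ideal domain places no restriction at all on the prime spectrum of $R(D)$.

In Section 2, we deduce from results of \cite{EGL,Gue} that $\Spec R(D)$, ordered by reverse inclusion, is an algebraic lattice, and that its Zariski topology is the Scott topology of this lattice.

In Section 3, we give counterexamples of finite transcendence degree. For any field $K$ and any $m\ge1$, Theorem \ref{valuation} provides a PID $D$ with
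$$K[X_1,\ldots,X_m]\subseteq D\subseteq K(X_1,\ldots,X_m)$$
such that $R(D)$ is a valuation domain of dimension $m$. Thus the conjecture already fails for an overring of $K[X,Y]$.

In Section 4, we prove our main result, Theorem \ref{main}: every algebraic lattice arises from the spectrum of $R(D)$ for some PID $D$. This characterizes the spectra of reciprocal complements, both as ordered sets and as topological spaces. In particular the reciprocal complement of a PID can have infinite dimension, so Epstein's question has a negative answer.

Finally, in Section 5, we show that the only relation between $\dim(D)$ and $\dim(R(D))$ is that the second vanishes if the first does. Among subalgebras of $K(X_1,\ldots,X_t)$, the only further restriction is that both are at most $t$ (Theorem \ref{pairs}).

\section{The prime spectrum of a reciprocal complement}

Throughout the paper $K$ is an arbitrary field, and $D^\circ=D\setminus\{0\}$ for any domain $D$. We need three known facts.

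\begin{thm}\label{known}
Let $D$ be an integral domain.
\begin{enumerate}
\item[(1)] The ring $R(D)$ is local \textup{(\cite{EGL}, see \cite[Theorem 2.1]{Gue})}.
\item[(2)] If $S\subseteq D^\circ$ is multiplicatively closed, then $R(S^{-1}D)=R(D)[S]$ \textup{\cite[Lemma 2.2]{Gue}}.
\item[(3)] Write a nonzero $\alpha\in R(D)$ as $\frac1{x_1}+\cdots+\frac1{x_n}$, with $x_i\in D^\circ$ and $n$ as small as possible. A prime ideal of $R(D)$ containing $\alpha$ contains every $\frac1{x_i}$ \textup{\cite[Proposition 2.7(3)]{Gue}}.
\end{enumerate}
\end{thm}

By a \emph{semilattice} we mean a partially ordered set $\Sigma$ with a least element $0$, in which any two elements $s,t$ have a least upper bound $s\vee t$. An \emph{ideal} of $\Sigma$ is a nonempty downward closed subset that is closed under $\vee$. We order the set $\Id(\Sigma)$ of ideals by inclusion, and give it the topology whose basic open sets are $\{I : s\in I\}$, for $s\in\Sigma$. The ordered sets isomorphic to some $\Id(\Sigma)$ are the \emph{algebraic lattices}, and this topology is their \emph{Scott topology} (see \cite{CLD}).

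For $x,y\in D^\circ$, write $x\preceq y$ if $x\in R(D)[y]$, and set
$$U_x=\Big\{\p\in\Spec R(D) : \tfrac1x\notin\p\Big\}.$$
The ring $R(D)[y]$ is the localization of $R(D)$ at the powers of $\frac1y$, and $x\preceq y$ says that $\frac1x$ is a unit there. Hence $x\preceq y$ if and only if $U_y\subseteq U_x$. Let $\Sigma(D)$ be the partially ordered set associated with the preorder $\preceq$, and let $[x]$ be the class of $x$. Since $U_{xy}=U_x\cap U_y$, this is a semilattice, with $[x]\vee[y]=[xy]$ and least element $[1]$.

The next proposition is essentially a reformulation of Theorem \ref{known}. It is closely related to \cite[Lemma 2.11 and Theorem 2.12]{Gue}, and to the correspondence in \cite{EG} between primes of $R(D)$ and certain subrings of $D$.

\begin{prop}\label{spec}
The map $\p\mapsto I(\p)=\{[x] : \frac1x\notin\p\}$ is a homeomorphism from $\Spec R(D)$ onto $\Id(\Sigma(D))$. Moreover, $\p\subseteq\q$ if and only if $I(\q)\subseteq I(\p)$.
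\end{prop}

\begin{proof}
The description of $\preceq$ by the sets $U_x$ shows that $I(\p)$ is an ideal. By Theorem \ref{known}(3), a prime is generated by the reciprocals that it contains. This gives the last assertion and injectivity.

Given an ideal $I$, the set $S=\{x\in D^\circ : [x]\in I\}$ is multiplicatively closed. The ring $R(D)[S]=\bigcup_{y\in S}R(D)[y]$ is local by Theorem \ref{known}(1),(2). Let $\p$ be the contraction to $R(D)$ of its maximal ideal. Then $\frac1x\notin\p$ if and only if $x\in R(D)[S]$, that is, if and only if $x\preceq y$ for some $y\in S$. Thus $I(\p)=I$.

Finally, if $\alpha$ is written as in Theorem \ref{known}(3), the set of primes not containing $\alpha$ is $\bigcup_i U_{x_i}$. So the sets $U_x$ form a basis of the Zariski topology, and they correspond to the basic open sets of $\Id(\Sigma(D))$.
\end{proof}

\section{Principal ideal domains in fields of rational functions}

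This section contains our first counterexamples. Starting from a PID $B$ with quotient field $F$, we build a PID between $B[Y]$ and $F[Y]$ by evaluating polynomials at elements of the completions of $B$. For $B=\Z$ this kind of construction is known: see Eakin and Heinzer \cite{EH}, Glivick\'y and \v{S}aroch \cite{GS}, and Peruginelli \cite{Per}. We need a version that works over every field and can be iterated.

In the next two lemmas, $B$ is a PID such that
$$K[X_1,\ldots,X_r]\subseteq B\subseteq F=K(X_1,\ldots,X_r),\qquad r\ge1,$$
and $P$ is a set of representatives for the prime elements of $B$ up to units.

\begin{lemma}\label{residues}
There exist elements $a_p\in B$, for $p\in P$, such that for each nonzero $f\in B[Y]$ only finitely many $p\in P$ divide $f(a_p)$.
\end{lemma}

\begin{proof}
We may assume that $P$ is infinite.

\medskip\noindent\textbf{Case 1:} $K$ is finite or countable.
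Enumerate $P$ as $p_1,p_2,\ldots$ and $B[Y]^\circ$ as $f_1,f_2,\ldots$. Set $g_n=f_1\cdots f_n$ and $g_0=1$. Let $n(i)$ be the largest $n\le i$ such that $g_n$ does not induce the zero function on $B/p_iB$. Choose $a_{p_i}$ so that $p_i\nmid g_{n(i)}(a_{p_i})$.

If $B/pB$ is finite of cardinality $q$, then $p$ divides the nonzero element $X_1^q-X_1$. Hence only finitely many $p$ have residue field of cardinality below a given finite bound. For fixed $n$ and all large $i$, the reduction of $g_n$ modulo $p_i$ is therefore a nonzero polynomial of degree less than $|B/p_iB|$. It follows that $n(i)\ge n$, and so $p_i\nmid f_n(a_{p_i})$, for all large $i$.

\medskip\noindent\textbf{Case 2:} $K$ is uncountable.
Since $|P|\le|K|$, we can well-order $P$ so that each element has fewer than $|K|$ predecessors. Fix a nonzero element $g_C$ in each nonzero $K$-subspace $C$ of $K[X_1,\ldots,X_r,Y]$. We choose $a_p\in K$ by transfinite recursion. For $d\in\N$ and a finite set $T$ of primes for which the choice has been made, consider the finite dimensional $K$-vector space
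$$C(d,T)=\{g\in K[X_1,\ldots,X_r,Y] : \deg g\le d,\ q\mid g(a_q)\text{ in }B\text{ for all }q\in T\},$$
where $\deg$ is the total degree and $a_q$ is substituted for $Y$.

Given $p$, there are fewer than $|K|$ polynomials $g_C$ with $C=C(d,T)\ne0$ and $T$ a finite set of predecessors of $p$. Each of them that is not in $pB[Y]$ has finitely many roots in the field $B/pB$, which contains $K$. Choose $a_p\in K$ different from all these roots.

Suppose that some nonzero $f\in B[Y]$ satisfies $p_i\mid f(a_{p_i})$ for an infinite sequence $p_1<p_2<\cdots$. Clearing denominators, we may assume that $f\in K[X_1,\ldots,X_r,Y]$, of total degree $d$. The spaces $C(d,\{p_1,\ldots,p_i\})$ contain $f$ and decrease with $i$. Thus they are equal to a fixed $C\ne0$ for all $i\ge i_0$. For $i>i_0$ we have $p_i\mid g_C(a_{p_i})$, so the choice of $a_{p_i}$ forces $g_C\in p_iB[Y]$. This cannot hold for infinitely many $i$, because $g_C\neq0$.
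\end{proof}

\begin{lemma}\label{step}
There exists a PID $B'$ with $B[Y]\subseteq B'\subseteq F[Y]$ such that $B'\cap F=B$ and $B'=B+bB'$ for every $b\in B^\circ$.
\end{lemma}

\begin{proof}
The ring $K[[Z]]$ has infinite transcendence degree over $K$. Indeed, for the prime field $K_0$ of $K$ this follows by counting, and $K_0((Z))$ is linearly disjoint from $K$ over $K_0$. For $p\in P$, the $p$-adic completion $\widehat B_p$ contains $K[[p]]\cong K[[Z]]$. Hence it contains an element $\tau_p$ that is transcendental over $F$.

Take $a_p$ as in Lemma \ref{residues}. For $f\in F[Y]$, let $v_p(f)$ be the $p$-adic value of $f(a_p+p\tau_p)$. If $f\neq0$, then $v_p(f)$ is finite for all $p$, and by Lemma \ref{residues} it is zero for all but finitely many $p$. Define
$$B'=\{f\in F[Y] : v_p(f)\ge0\text{ for all }p\in P\}.$$
Then $B[Y]\subseteq B'$ and $B'\cap F=B$. Given $f\in B'$ and $p\in P$, there is $a\in B$ with $v_p(f-a)\ge1$, since $\widehat B_p/p\widehat B_p=B/pB$. As $v_q(p)=0$ for $q\ne p$, we get $(f-a)/p\in B'$. Therefore $B'=B+pB'$. Induction on the number of prime factors gives $B'=B+bB'$ for all $b\in B^\circ$.

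Let $J$ be a nonzero ideal of $B'$, and write $JF[Y]=gF[Y]$. Dividing $g$ by the finite product $\prod_p p^{v_p(g)}$, we may assume that $v_p(g)=0$ for all $p$. Then $J'=g^{-1}J$ is an ideal of $B'$. It generates the unit ideal of $F[Y]=(B^\circ)^{-1}B'$, so it contains some $b\in B^\circ$. From $B'=B+bB'$ we obtain $J'=(J'\cap B)+bB'=(J'\cap B)B'$. This ideal is principal since $B$ is a PID. Hence $J$ is principal.
\end{proof}

\begin{definition}
Set $F_j=K(X_1,\ldots,X_j)$. A \emph{tower} over $K$ in the variables $X_1,\ldots,X_m$ is a chain of domains $K=D_0\subseteq D_1\subseteq\cdots\subseteq D_m$ such that, for $1\le j\le m$ and all $b\in D_{j-1}^\circ$,
$$D_{j-1}[X_j]\subseteq D_j\subseteq F_{j-1}[X_j],\qquad D_j\cap F_{j-1}=D_{j-1},\qquad D_j=D_{j-1}+bD_j.$$
\end{definition}

Notice that necessarily $D_1=K[X_1]$. Order the monomials lexicographically, with $X_m>\cdots>X_1$. We denote by $V(K;X_1,\ldots,X_m)$ the ring consisting of zero and the quotients $f/g$ of nonzero polynomials such that the leading monomial of $f$ does not exceed that of $g$. It is a valuation domain of dimension $m$, with residue field $K$ and value group $\Z^m$ ordered lexicographically.

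\begin{prop}\label{tower}
For any tower with $m\geq 1$, we have $R(D_m)=V(K;X_1,\ldots,X_m)$. The Egyptian elements of $D_m$ are the nonzero elements of $K$.
\end{prop}

\begin{proof}
Write $D=D_m$ and $V=V(K;X_1,\ldots,X_m)$. Let $f\in D\setminus K$ and let $j$ be least with $f\in D_j$. Then $f\in F_{j-1}[X_j]$ has positive degree in $X_j$. Thus
\begin{equation}\label{inmax}
\tfrac1f\text{ lies in the maximal ideal of }V\text{ for every }f\in D\setminus K.
\end{equation}
This proves $R(D)\subseteq V$ and the assertion on Egyptian elements.

We prove $V\subseteq R(D)$ by induction on $m$, for all base fields at once. The case $m=1$ is (\ref{onevar}). Let $m\ge2$, $S=K[X_1]^\circ$ and $T=S^{-1}D$. The rings $S^{-1}D_j$, for $1\le j\le m$, form a tower over $F_1$ in the variables $X_2,\ldots,X_m$. Hence $R(T)=V(F_1;X_2,\ldots,X_m)$. If $\M$ is the maximal ideal of this ring, then by (\ref{onevar})
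$$V=R(K[X_1])+\M,$$
so it suffices to prove that $\M\subseteq R(D)$.

Write an element of $\M$ as a sum of fractions $\frac1g$ with $g\in T^\circ$. The terms with $g\notin F_1$ lie in $\M$, by (\ref{inmax}) applied to $T$. The sum of the other terms is then in $F_1\cap\M=0$. Every $g\in T\setminus F_1$ has the form $f/b$, with $f\in D\setminus K[X_1]$ and $b\in S$. We are therefore reduced to showing, for each $f\in D\setminus K[X_1]$, that
$$G(f)=\{a\in D : a/f\in R(D)\}$$
contains $K[X_1]$. This set is the regular factroid of $f$, in the terminology of Elliott and Epstein \cite{EE}. It is a $K$-vector space containing $1$ and $f$, and it contains all divisors of its nonzero elements.

The definition of a tower gives $D=D_{m-1}+X_1^nD=\cdots=K[X_1]+X_1^nD$ for every $n\geq 1$. Hence $f=r+X_1^nh$ with $h\in D$ and $r\in K[X_1]$ of degree less than $n$. Here $h\ne0$, since $f\notin K[X_1]$. If $1,X_1,\ldots,X_1^{n-1}\in G(f)$, then $X_1^nh=f-r\in G(f)$, and so $X_1^n\in G(f)$. By induction on $n$ we conclude that $K[X_1]\subseteq G(f)$.
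\end{proof}

\begin{thm}\label{valuation}
For every field $K$ and every $m\ge1$, there exists a PID $D$ with
$$K[X_1,\ldots,X_m]\subseteq D\subseteq K(X_1,\ldots,X_m)$$
such that $R(D)=V(K;X_1,\ldots,X_m)$ and the Egyptian elements of $D$ are the nonzero elements of $K$. In particular, $\dim(D)=1$ and $\dim(R(D))=m$.
\end{thm}

\begin{proof}
Start with $D_1=K[X_1]$ and apply Lemma \ref{step} repeatedly to obtain a tower of PIDs. Proposition \ref{tower} applies to $D=D_m$, which is not a field because $R(D)$ is not a field.
\end{proof}

\begin{rem}
Let $D\neq K$ be a $K$-algebra whose Egyptian elements all lie in $K$. In \cite[Remark 4.6]{Gue} it is asked whether $R(D)$ is Noetherian exactly when $D$ is Noetherian of dimension one. Theorem \ref{valuation} with $m\ge2$ shows that the answer is negative.
\end{rem}

\section{Reciprocal complements with prescribed spectrum}

Our aim here is the converse of Proposition \ref{spec}. Fix a field $K$ and a semilattice $\Sigma$. We start from a polynomial ring and enlarge it by two kinds of extensions. The first makes two prime elements comaximal. The second forces a relation $x\preceq y$ required by $\Sigma$. A family of degree functions, carried through the whole construction, guarantees that no unwanted relation appears.

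A \emph{degree function} on a field $F$ is a map $\delta:F^\circ\to\Z$ such that $-\delta$ is a valuation, possibly trivial. Thus $\delta(fg)=\delta(f)+\delta(g)$ and $\delta(f+g)\le\max\{\delta(f),\delta(g)\}$, where $\delta(0)=-\infty$.

\begin{definition}\label{sigmadomain}
A \emph{$\Sigma$-domain} is a UFD $A\supseteq K$, together with a map $\rho:A^\circ\to\Sigma$ and degree functions $\delta_s$ on $\Q(A)$, for $s\in\Sigma$, such that:
\begin{enumerate}
\item[(a)] for each $f\in A^\circ$, the integers $\delta_s(f)$ are nonnegative and bounded as $s$ varies;
\item[(b)] for $f\in A^\circ$ and $s\in\Sigma$, we have $\delta_s(f)=0$ if and only if $\rho(f)\le s$;
\item[(c)] $\rho$ is surjective and $\rho^{-1}(0)=K^\circ$.
\end{enumerate}
A \emph{$\Sigma$-extension} of $A$ is a $\Sigma$-domain $A'\supseteq A$ whose maps $\rho$ and $\delta_s$ extend those of $A$, and in which every prime element of $A$ remains prime.
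\end{definition}

Conditions (a) and (b) imply $\rho(fg)=\rho(f)\vee\rho(g)$. Being a $\Sigma$-extension is a transitive relation. Moreover, the union of a chain of $\Sigma$-extensions is a $\Sigma$-extension of each member of the chain. Indeed, (a), (b) and (c) pass to the union, and a prime element of a member stays prime in the union. Hence every nonzero element of the union is a unit times a product of prime elements.

\begin{example}\label{start}
Let $A_0=K[X_t : t\in\Sigma\setminus\{0\}]$. Let $\delta_s(f)$ be the total degree of $f$ in the variables $X_t$ with $t\not\le s$. Let $\rho(f)$ be the join of the indices of the variables occurring in $f$, the empty join being $0$. Then $A_0$ is a $\Sigma$-domain.
\end{example}

Let $A$ be a $\Sigma$-domain with quotient field $F$, let $c\in A\setminus K$, and let $u,v$ be indeterminates. We extend each $\delta_s$ to a degree function on $F(u,v)$ by setting, for Laurent polynomials,
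\begin{equation}\label{gauss}
\delta_s\Big(\sum_{i,j}a_{ij}u^iv^j\Big)=\max_{i,j}\{\delta_s(a_{ij})+2(i+j)\delta_s(c)\}.
\end{equation}
We also recall Nagata's criterion \cite[Tag 0AFU]{Stacks}: a domain is a UFD if its nonzero nonunits are products of irreducible elements and it becomes a UFD after inverting a set of prime elements.

\begin{lemma}\label{criterion}
With this notation, let $b\in A^\circ$ satisfy $\rho(b)\le\rho(c)$, and let $A'$ be a ring with $A\subseteq A'\subseteq A[b^{-1}][u^{\pm1},v^{\pm1}]$. Assume that:
\begin{enumerate}
\item[(1)] every prime element of $A$ is prime in $A'$;
\item[(2)] $A'$ becomes a UFD after inverting a set of prime elements;
\item[(3)] $\delta_s(f)\ge\delta_s(c)$ for all $f\in A'\setminus A$ and all $s\in\Sigma$.
\end{enumerate}
Then $\rho$ can be extended so that $A'$ is a $\Sigma$-extension of $A$.
\end{lemma}

\begin{proof}
For each $f\in A'\setminus A$, choose an expression $f=b^{-n}\sum a_{ij}u^iv^j$, with $n\geq0$ and finitely many coefficients $a_{ij}\in A^\circ$. Set
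$$\rho(f)=\rho(c)\vee\bigvee_{i,j}\rho(a_{ij}).$$
Condition (a) follows from (3) and (\ref{gauss}). Condition (c) holds because $\rho(f)\ge\rho(c)\neq0$.

We check (b). If $\rho(c)\not\le s$, then $\rho(f)\not\le s$ and $\delta_s(f)\ge\delta_s(c)>0$. If $\rho(c)\le s$, then $\delta_s(b)=\delta_s(c)=0$. In this case $\delta_s(f)=\max\delta_s(a_{ij})$, which vanishes exactly when $\rho(f)\le s$.

By (b) and (c), the function $\delta_0$ is positive on all nonzero nonunits of $A'$. Induction on $\delta_0$ shows that they are products of irreducible elements. Hence $A'$ is a UFD by (2) and Nagata's criterion.
\end{proof}

Condition (1) will be checked using the following standard observation.

\begin{lemma}\label{hypersurface}
Let $B$ be a domain with quotient field $k$, and let $\mathbf T$ be a finite set of indeterminates. Suppose that $H\in B[\mathbf T]$ has a unit among its coefficients and is irreducible over $k$. Then $B[\mathbf T]/(H)$ embeds in the domain $k[\mathbf T]/(H)$.
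\end{lemma}

\begin{proof}
Suppose $bf=Hg$, with $b\in B^\circ$ and $f,g\in B[\mathbf T]$. By McCoy's theorem \cite{McCoy}, a zerodivisor in a polynomial ring is annihilated by a nonzero constant. Thus multiplication by $H$ is injective on $(B/bB)[\mathbf T]$. It follows that $g\in bB[\mathbf T]$, and so $f\in HB[\mathbf T]$.
\end{proof}

The first extension adjoins a generic solution of a B\'ezout equation. This device goes back to Cohn \cite{Cohn} and Samuel \cite{Sam}; see also Kearnes \cite{Kea} on embedding a UFD in a PID with the same units. What we need in addition is control of the degree functions.

\begin{lemma}\label{bezout}
Let $a,b$ be nonassociate prime elements of a $\Sigma$-domain $A$. There exists a $\Sigma$-extension $A'$ of $A$ such that $aA'+bA'=A'$.
\end{lemma}

\begin{proof}
Let $H=aU+bW-1$ and $A'=A[U,W]/(H)$. The polynomial $H$ has degree one over $A$ and over $A/\pi A$, for every prime element $\pi$ of $A$. By Lemma \ref{hypersurface}, the rings $A'$ and $A'/\pi A'$ are domains, and we can identify
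$$A'=A[u,w]\subseteq A[b^{-1}][u],\qquad w=\frac{1-au}{b}.$$
We apply Lemma \ref{criterion} with $c=b$. Condition (1) has just been proved, and (2) holds since $A'[b^{-1}]=A[b^{-1}][u]$.

For (3), write $f\in A'\setminus A$ as $g(u,w)$, with $g\in A[U,W]$ of least possible total degree $n$. Then $n\ge1$. Let $g_n$ be the homogeneous part of $g$ of degree $n$. The coefficient of $u^n$ in $f\in F[u]$ is $g_n(1,-a/b)$. If it were zero, then $aU+bW$ would divide $g_n$ over $F$, and hence over $A$ by Gauss's lemma. Subtracting the corresponding multiple of $H$ from $g$ would lower its degree, a contradiction. So this coefficient is a nonzero element of $b^{-n}A$, and (\ref{gauss}) gives
$$\delta_s(f)\ge-n\delta_s(b)+2n\delta_s(b)\ge\delta_s(b).\qedhere$$
\end{proof}

The second extension is the key step. It must express $x$ in terms of $y$ and reciprocals without creating new units or splitting any prime element.

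\begin{lemma}\label{force}
Let $A$ be a $\Sigma$-domain and let $x,y\in A^\circ$ satisfy $\rho(x)\le\rho(y)$. There exists a $\Sigma$-extension $A'$ of $A$ such that $x\in R(A')[y]$.
\end{lemma}

\begin{proof}
If $y\in K$, then $x\in K$ and we take $A'=A$. Assume $y\notin K$. The integers $\delta_s(x)$ are bounded, and $\delta_s(x)=0$ whenever $\delta_s(y)=0$. Hence there is a power $c=y^N$, with $N\ge1$, such that $\delta_s(x)\le\delta_s(c)$ for all $s$. Set
$$e=c^{10},\qquad H=xUVW-U-V-e,\qquad A'=A[U,V,W]/(H).$$
The image of $H$ is irreducible over any field to which $A$ maps. Indeed, if $x$ maps to zero, it has degree one. Otherwise it has degree one in $W$, with coprime coefficients $xUV$ and $-(U+V+e)$. By Lemma \ref{hypersurface}, $A'$ is a domain in which the prime elements of $A$ remain prime. Inverting the images of $x$, $U$ and $V$, we can identify
$$A'=A[u,v,w]\subseteq A[x^{-1}][u^{\pm1},v^{\pm1}],\qquad w=\frac{u+v+e}{xuv}.$$
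The defining equation gives
$$x=\frac1{vw}+\frac1{uw}+\frac{y^{10N}}{uvw}\in R(A')[y].$$

We apply Lemma \ref{criterion} with $b=x$. We have already checked (1). The element $u$ is prime in $A'$, because $A'/uA'\cong A[V,W]/(V+e)\cong A[W]$, and $v$ is prime by symmetry. Since $A'[(xuv)^{-1}]=A[x^{-1}][u^{\pm1},v^{\pm1}]$ is a UFD, (2) holds.

It remains to prove (3). Fix $s$, and write $\delta=\delta_s$ and $\gamma=\delta(c)$. Then
$$0\le\delta(x)\le\gamma,\qquad\delta(u)=\delta(v)=2\gamma,\qquad\delta(v+e)=10\gamma.$$
Given $f\in A'\setminus A$, let $k\ge0$ be least such that $h=(uv)^kf$ lies in $F[u,v]$, and let $d$ be the total degree of $h$. We claim that
\begin{equation}\label{denominators}
x^dh\in A[u,v].
\end{equation}
Set $z=uvw=(u+v+e)/x$. Then $v=xz-u-e$ belongs to the polynomial ring $A[u,z]$. Also $F[u,z]=F[u,v]$, and this change of variables preserves total degree. Since $w=z/(uv)$, we have $(uv)^nh\in A[u,z]$ for some $n\geq0$. The polynomial $-uv=u(u+e-xz)$ is monic in $u$ over $A[z]$, so division gives $h\in A[u,z]$. Hence $x^dh\in A[u,xz]=A[u,v]$, as claimed.

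By (\ref{denominators}), the value of $\delta$ on each nonzero coefficient of $h\in F[u,v]$ is at least $-d\gamma$. Considering a term of total degree $d$, we get
\begin{equation}\label{top}
\delta(h)\ge-d\gamma+2d\gamma=d\gamma.
\end{equation}
If $k=0$, then $f=h$, and $d\ge1$ by (\ref{denominators}) because $f\notin A$. Thus $\delta(f)\ge\gamma$.

Suppose $k\ge1$. Then $uv$ does not divide $h$ in $F[u,v]$, and by symmetry we may assume $h(0,v)\ne0$. Regard $f$ as a Laurent polynomial in $u$ over $F[v^{\pm1}]$. Its coefficient of $u^{-k}$ is $v^{-k}h(0,v)$. On the other hand, $f$ is an $A$-linear combination of elements
$$u^iv^jw^l=x^{-l}u^{i-l}v^{j-l}\big(u+(v+e)\big)^l,\qquad i,j,l\ge0,$$
and the coefficient of $u^{-k}$ in such an element is $\binom{l}{i+k}x^{-l}v^{j-l}(v+e)^{i+k}$. Hence $(v+e)^k$ divides $h(0,v)$ in $F[v^{\pm1}]$, and also in $F[v]$ since $e\ne0$. As $v+e$ is monic, (\ref{denominators}) gives $x^dh(0,v)=(v+e)^kq$ for some nonzero $q\in A[v]$. We have $\delta(q)\geq0$, and therefore
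\begin{equation}\label{bottom}
\delta(h)\ge\delta(h(0,v))\ge10k\gamma-d\gamma.
\end{equation}
Adding (\ref{top}) and (\ref{bottom}) yields $\delta(h)\ge5k\gamma$. Thus $\delta(f)=\delta(h)-4k\gamma\ge k\gamma\ge\gamma$.
\end{proof}

\begin{thm}\label{main}
Let $K$ be a field and let $\Sigma$ be a semilattice. There exists a PID $D\supseteq K$, whose Egyptian elements are exactly the nonzero elements of $K$, such that $\Sigma(D)\cong\Sigma$. In particular, $\Spec R(D)$ is homeomorphic to $\Id(\Sigma)$.
\end{thm}

\begin{proof}
Let $A_0$ be as in Example \ref{start}. Given a $\Sigma$-domain $A_n$, well-order the pairs of elements of $A_n^\circ$. Apply Lemmas \ref{bezout} and \ref{force} successively to all the pairs satisfying their hypotheses, taking unions at limit stages. This is possible because the hypotheses are preserved by $\Sigma$-extensions. We obtain a $\Sigma$-extension $A_{n+1}$ of $A_n$ such that:
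\begin{enumerate}
\item[(i)] any two nonassociate prime elements of $A_n$ are comaximal in $A_{n+1}$;
\item[(ii)] $x\in R(A_{n+1})[y]$ whenever $x,y\in A_n^\circ$ and $\rho(x)\le\rho(y)$.
\end{enumerate}
Let $D=\bigcup_nA_n$. It is a $\Sigma$-extension of each $A_n$, and in particular a UFD.

Two nonassociate prime elements of $D$ lie in some $A_n$. They are prime there, since a prime factorization in $A_n$ remains one in $D$. By (i) they are comaximal in $D$. Hence every nonzero prime ideal of $D$ contains exactly one prime element up to units, and is generated by it. Therefore $D$ is a PID.

Let $x,y\in D^\circ$. If $\rho(x)\le\rho(y)$, then $x\preceq y$ by (ii). Conversely, suppose $x\in R(D)[y]$ and set $s=\rho(y)$. The ring $\{\alpha\in\Q(D) : \delta_s(\alpha)\le0\}$ contains $R(D)$ by condition (a) of Definition \ref{sigmadomain}, and it contains $y$ by condition (b). So it contains $x$. This forces $\delta_s(x)=0$, that is, $\rho(x)\le\rho(y)$.

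Since $\rho$ is surjective, it induces an isomorphism $\Sigma(D)\cong\Sigma$. Taking $y=1$ shows that $x$ is Egyptian if and only if $\rho(x)=0$, that is, $x\in K^\circ$. The last assertion follows from Proposition \ref{spec}.
\end{proof}

\begin{cor}\label{classification}
For a topological space $\mathcal X$, the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\mathcal X$ is homeomorphic to $\Spec R(D)$ for some integral domain $D$.
\item[(2)] $\mathcal X$ is homeomorphic to $\Spec R(D)$ for some PID $D$.
\item[(3)] $\mathcal X$ is homeomorphic to an algebraic lattice with the Scott topology.
\end{enumerate}
Likewise, a partially ordered set is isomorphic to some $(\Spec R(D),\subseteq)$ if and only if its order dual is an algebraic lattice. A nonempty finite partially ordered set has this property if and only if it is a lattice.
\end{cor}

\begin{proof}
Combine Proposition \ref{spec} and Theorem \ref{main}. For the last assertion, note that $\Id(\Sigma)\cong\Sigma$ for a finite lattice $\Sigma$, and that the dual of a lattice is a lattice.
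\end{proof}

For instance, the pentagon lattice gives a PID whose reciprocal complement has exactly five prime ideals and is not catenary.

Following \cite{Eps1}, a domain $D$ is \emph{generically Egyptian} if $D[y^{-1}]$ is Egyptian for some $y\in D^\circ$. As observed in \cite[Remark 2.14]{Gue}, Conjecture \ref{conj} would imply this property for all domains of finite dimension. This weaker statement also fails.

\begin{cor}\label{infinite}
Over every field there exists a PID $D$ which is not generically Egyptian and such that $\dim(R(D))=\infty$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $\Sigma=\N$ with its usual order. Then $\Spec R(D)$ is an infinite chain. Since $\Sigma(D)$ has no largest element, for every $y\in D^\circ$ there is $x\in D^\circ$ outside $R(D)[y]=R(D[y^{-1}])$.
\end{proof}

\section{The Krull dimensions of $D$ and $R(D)$}

We conclude by determining the possible values of the two dimensions. First we record an elementary upper bound, in which the transcendence degree takes the place of $\dim(D)$. It recovers \cite[Theorem 3.2]{Gue} and extends it to subalgebras of finitely generated domains over any Egyptian domain, such as a field or $\Z$.

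\begin{prop}\label{upper}
Let $B\subseteq D$ be domains, with $B$ Egyptian. Set $k=\Q(B)$ and $t=\trdeg_k\Q(D)$. Then $\dim(R(D))\le t$. If $D$ is a $B$-subalgebra of a domain $C$ that is finitely generated over $k$, then also $t\le\dim(D)$.
\end{prop}

\begin{proof}
We have $k=R(B)\subseteq R(D)\subseteq\Q(D)$, and the dimension of a domain containing a field is at most its transcendence degree over that field.

For the second assertion, set $T=(B^\circ)^{-1}D\subseteq C$. The subfield $\Q(D)$ of $\Q(C)$ is finitely generated over $k$, so $T$ contains a finitely generated $k$-algebra $T_0$ with quotient field $\Q(D)$. By generic freeness, $C[f^{-1}]$ is free, hence faithfully flat, over $T_0[f^{-1}]$ for some $f\in T_0^\circ$. Therefore $T[f^{-1}]\subseteq C[f^{-1}]\cap\Q(T_0)=T_0[f^{-1}]$. Thus $T_0[f^{-1}]$, which has dimension $t$, is a localization of $D$.
\end{proof}

\begin{lemma}\label{variable}
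For every domain $A$, we have $\dim(R(A[Y]))\ge\dim(R(A))+1$.
\end{lemma}

\begin{proof}
The ring $R(A[Y])$ is contained in $\Q(A)[Y^{-1}]_{(Y^{-1})}$. The residue map of this DVR fixes $\frac1f$ for $f\in A^\circ$, and sends $\frac1f$ to zero for $f\in A[Y]\setminus A$. Hence $R(A)$ is the quotient of the domain $R(A[Y])$ by a nonzero prime ideal.
\end{proof}

\begin{thm}\label{pairs}
Let $K$ be a field and let $t\ge1$ be an integer. As $D$ ranges over the $K$-subalgebras of $K(X_1,\ldots,X_t)$ that are not fields, the pair $(\dim(D),\dim(R(D)))$ takes exactly the values
$$(n,m)\quad\text{with}\quad1\le n\le t,\quad0\le m\le t.$$
Each value is attained by a regular Noetherian UFD containing $K[X_1,\ldots,X_t]$.
\end{thm}

\begin{proof}
Both $D$ and $R(D)$ are $K$-subalgebras of $K(X_1,\ldots,X_t)$, so the inequalities are necessary. Conversely, let $(n,m)$ satisfy them and set $r=\max\{n,m\}$. Replacing $K$ by $K(X_{r+1},\ldots,X_t)$, we may assume $t=r$.

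If $n\le m=t$, let $A$ be the PID given by Theorem \ref{valuation} for the first $m-n+1$ variables. Let $D$ be the polynomial ring over $A$ in the remaining $n-1$ variables. Then $\dim(D)=n$. We have $\dim(R(D))\ge m$ by Lemma \ref{variable}, and equality holds by Proposition \ref{upper}.

If $m<n=t$, let $B=K[X_{m+1}^{\pm1},\ldots,X_n^{\pm1}]$ and $D=B[X_1,\ldots,X_m]$. Then $\dim(D)=n$. Every element of $B$ is a sum of units, so $B$ is Egyptian. Lemma \ref{variable} and Proposition \ref{upper} again give $\dim(R(D))=m$.
\end{proof}

\begin{cor}\label{allpairs}
Let $n,m\in\N\cup\{\infty\}$. There exists an integral domain $D$ with $\dim(D)=n$ and $\dim(R(D))=m$ if and only if $n\ge1$ or $n=m=0$. In this case $D$ can be chosen to be a UFD, and to be regular Noetherian if $n$ is finite.
\end{cor}

\begin{proof}
If $n=0$, then $D$ is a field and $R(D)=D$. Let $n\geq1$. When $n$ and $m$ are both finite, use Theorem \ref{pairs}. When only $m$ is infinite, adjoin $n-1$ indeterminates to the PID of Corollary \ref{infinite}. When only $n$ is infinite, adjoin $m$ indeterminates to the Egyptian domain $K[Z_1^{\pm1},Z_2^{\pm1},\ldots]$. When both are infinite, take $K[X_1,X_2,\ldots]$. In the last three cases, the value of $\dim(R(D))$ follows from Lemma \ref{variable} and Proposition \ref{upper}.
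\end{proof}

\end{document}
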